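\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
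\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of Gaussian Interference Channels with Entangled Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user Gaussian interference channel with power $P$ is considered when the transmitters share entanglement and everything else is classical. Suppose the cross gains are inner products of vectors of squared length at most $\delta$, and let $\eta=\delta\sqrt P$ be small. The capacity region is shown to lie within $O(\eta\log(1/\eta))$ nats per user of the interference-free region, however many users there are. Without entanglement, if the cross gains are all of order $\delta$, the capacity per user tends to zero as $\delta\to0$ and $K\delta^2\to\infty$. For the symmetric channel with cross gain $K^{-1/3}$, entanglement therefore multiplies the sum-rate capacity by a factor of order at least $K^{1/6}$ at every fixed signal-to-noise ratio.
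\end{abstract}

\section{Introduction}

In an interference channel (IC), several transmitter--receiver pairs use one medium, and every receiver hears signals meant for the others. For the two-user Gaussian IC, the capacity region is known under strong interference \cite{Carleial,HK,Sato} and to within one bit in general \cite{ETW}, and the sum-rate capacity is known under noisy interference \cite{SKC,MK,AV}. With $K$ users the interfering signals accumulate. Lattice codes remove their sum when the cross links are very strong \cite{SJVJ}, and they give the approximate sum-rate capacity of the symmetric channel \cite{OEN}. Upper bounds for large $K$ appear in \cite{Nam}.

Shared entanglement does not increase the capacity of a classical point-to-point channel \cite{BSST}, but it can help in a network. Quek and Shor \cite{QS} showed this for an IC, and Leditzky \emph{et al.} \cite{LALS} for a multiple access channel. General bounds for entangled transmitters were given in \cite{PDB,HMAD}. The examples in these papers are built from nonlocal games. For instance, entanglement raises the sum rate of the IC in \cite{HMAD} from at most $3.02$ bits to $3.17$ bits.

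Fawzi and Ferm\'e \cite{FF} asked whether nonlocal correlations give significant gains on natural channels. Yao and Jafar \cite{YJ1} raised this question for wireless networks. They answered it for certain broadcast models, using non-signaling boxes shared with the receivers, a resource stronger than entanglement. They later obtained exponential and unbounded gains from entanglement itself, on multiple access channels whose state is known causally to the transmitters \cite{YJ2}. For the ordinary Gaussian IC, which has no state and no game built into it, we know of no published gain from entanglement.

We study this problem for the real $K$-user Gaussian IC
\begin{equation}\label{eq:model}
Y_k=X_k+\sum_{j\ne k}g_{kj}X_j+Z_k,\qquad k=1,\dots,K.
\end{equation}
The gains are constant and known to all users, and the noises are standard Gaussian and independent over users and time. Every transmitted word $\bx_k\in\mathbb R^n$ satisfies $\|\bx_k\|^2\le nP$. The messages are independent and uniform.

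As in \cite{HMAD}, the transmitters may share a finite-dimensional quantum state that is prepared before the messages are drawn. Transmitter $k$ measures its share with a positive operator-valued measure (POVM) that depends on its own message, and the outcome is its word. The transmitters do not communicate, and receiver $k$ has only its classical output. We write $\mathcal C_E$ for the capacity region under average error probability and $C_E$ for the sum-rate capacity. The sum-rate capacity without entanglement is $C_0$. Shared randomness does not change $C_0$, since one can fix its best realization.

For a large class of networks we determine $\mathcal C_E$ to within a small gap that does not depend on $K$, and we show that $C_E/C_0$ is unbounded. The transmitters share a state in which the few linear combinations that carry the interference have small variance. Each transmitter is only weakly entangled with the others, so it pays little rate to keep its codeword consistent with this state.

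Several known ideas enter the proofs. The encoder is a form of Winter's measurement compression \cite{Winter}, with the message in the role of common randomness; a distributed form appears in \cite{AHP}. Paying a binning rate for correlated codewords goes back to Marton \cite{Marton}. Noorzad, Effros and Langberg \cite{NEL} observed, for cooperating encoders, that weak correlation can be worth more than it costs. States with one squeezed collective variable are used in distributed sensing \cite{ZZS}. Our bound on $C_0$ combines Gaussian side information \cite{ETW,SKC,MK,AV}, conditioning on noisy copies of the inputs \cite{Eldan}, and a projection argument in the style of \cite{JB}.

Section II states the results and Section III proves them. Section IV gives numerical values, and Section V concludes. The following notation is used throughout.
\begin{itemize}
\item Bold lower and upper case letters are vectors and matrices, and $\preceq$ is the positive semi-definite order.
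\item $\|\cdot\|_1$ is the sum of the singular values, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\item Logarithms are natural, $[x]^+=\max(x,0)$, and $C(P)=\frac12\log(1+P)$.
\item $f(N)=(1+N)\log(1+N)-N\log N$ is the entropy of the geometric distribution with mean $N$. It is increasing and concave, and $f(N)\sim N\log(1/N)$ as $N\to0$.
\item $\Delta(\eta)=\frac32\eta+f(\eta/4)$.
\item $\mJ(\bw)$ is the Fisher information matrix of the random vector $\bw$.
\end{itemize}

\section{Main Results}

\begin{theorem}\label{th:region}
For the IC in (\ref{eq:model}), suppose there are vectors $\bu_k,\bv_k$, $k=1,\dots,K$, of any common dimension, such that
\begin{equation}\label{eq:factor}
g_{kj}=\bu_k^T\bv_j\quad(k\ne j),\qquad \|\bu_k\|^2\le\delta,\qquad\|\bv_k\|^2\le\delta .
\end{equation}
Then
\begin{equation}\label{eq:region}
\Big[0,\;\big[C(P)-\Delta(\delta\sqrt P)\big]^+\Big]^K\subseteq\mathcal C_E\subseteq\big[0,\,C(P)\big]^K .
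\end{equation}
\end{theorem}

The gap in Theorem \ref{th:region} vanishes with $\delta$ and does not involve $K$. All users can thus operate close to their interference-free capacity, even when the total interference power $P\sum_{j\neq k}g_{kj}^2$ is arbitrarily large.

\emph{Remark 1:} The least $\delta$ in (\ref{eq:factor}) is the factorization norm $\gamma_2$ of the cross-gain matrix, minimized over its diagonal. Three cases are of interest.
\begin{itemize}
\item For the symmetric IC, $g_{kj}=g$, one can take $\delta=|g|$. Then $\delta^2P$ is the interference-to-noise ratio of a single link.
\item Suppose the $g_{kj}$ are the off-diagonal entries of a matrix of rank $r$ whose entries have magnitude at most $b$. Then one can take $\delta=b\sqrt r$ \cite{LMSS}.
\item Suppose $g_{kj}=\ell(\boldsymbol r_k-\boldsymbol r'_j)$, where $\boldsymbol r_k$ and $\boldsymbol r'_j$ are the positions of receiver $k$ and transmitter $j$, and $\ell$ is a positive definite function. An example is the path-loss law $\ell(\boldsymbol r)=\ell(0)(1+\|\boldsymbol r\|^2)^{-\alpha/2}$ with $\alpha>0$. Factoring the matrix of $\ell$ on the $2K$ positions gives $\delta=\ell(0)$ for every placement of the users.
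\end{itemize}

\emph{Remark 2:} Condition (\ref{eq:factor}) cannot be replaced by $|g_{kj}|\le\delta$. For infinitely many $K$ there is a symmetric matrix $\mG$ with zero diagonal, other entries $\pm(2K-2)^{-1/2}$, and $\mG^2=\mI/2$ \cite{Paley}. The matrix $\mH=\mI+\mG$ has eigenvalues $1\pm2^{-1/2}$ with equal multiplicities. Let all transmitters cooperate, and likewise all receivers. The arithmetic-geometric mean inequality then gives
\[
C_E\le\max_{\mQ\succeq0,\ \tr\mQ\le KP}\tfrac12\log\det\mH^2+\tfrac12\log\det(\mH^{-2}+\mQ)\le\tfrac K2\log(3+P/2).
\]
For $P>4$ this is below $KC(P)$ by a fixed amount per user, although every cross gain tends to zero.

\begin{theorem}\label{th:inner}
For the IC in (\ref{eq:model}) with arbitrary gains, let $(X_1,\dots,X_K)\sim\cN(0,\mQ)$, where $\mQ\succ0$ and $Q_{kk}\le P$. Put
\begin{equation}\label{eq:S}
\nu_k=\sqrt{Q_{kk}\,(\mQ^{-1})_{kk}},\qquad S_k=f\Big(\frac{\nu_k-1}{2}\Big).
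\end{equation}
Then $\mathcal C_E$ contains the point
\begin{equation}\label{eq:inner}
R_k=\big[I(X_k;Y_k)-S_k\big]^+,\qquad k=1,\dots,K .
\end{equation}
For any $\epsilon>0$, this point is approached with shares of dimension at most $e^{n(S_k+\epsilon)}$, where $n$ is the block length.
\end{theorem}

Theorem \ref{th:inner} is the coding theorem behind Theorem \ref{th:region}. The inputs may have any covariance matrix, and user $k$ pays only its entanglement entropy $S_k$. Every receiver treats the remaining interference as noise. In Theorem \ref{th:region} we use $S_k\le f(\delta\sqrt P/4)$, so the entanglement rate per user also vanishes with $\delta$.

\begin{theorem}\label{th:nuclear}
Let $\mG$ be any $K\times K$ matrix with off-diagonal entries $g_{kj}$, and let $\bar\delta=\|\mG\|_1/K$. Then
\[
C(P)-\Delta(\bar\delta\sqrt P)\le C_E/K\le C(P).
\]
\end{theorem}

With independent inputs, the average interference power is $P$ times the mean \emph{squared} singular value of the cross-gain matrix. Theorem \ref{th:nuclear} asks only that the mean singular value be small. For the symmetric IC, these two means are $(K-1)g^2$ and less than $2|g|$.

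\begin{theorem}\label{th:classical}
For the IC in (\ref{eq:model}), suppose $0<a\le|g_{kj}|\le b$ for all $k\ne j$, and $ab^2P\le2$. Then
\begin{equation}\label{eq:classical}
\frac{C_0}{K}\le b\sqrt{\frac{2P}{a}}+\sqrt{\frac{a^{-2}+P}{K}} .
\end{equation}
\end{theorem}

Theorem \ref{th:classical} holds for all unassisted codes, including lattice codes and codes with time sharing. Together with Theorem \ref{th:region} it gives the following separation.

\begin{theorem}\label{th:separation}
Fix $P>0$ and $\theta\in(0,1]$. Consider a sequence of $K$-user ICs that satisfy (\ref{eq:factor}) with $\delta=\delta_K$, and for which $|g_{kj}|\ge\theta\delta_K$ whenever $k\ne j$. If $\delta_K\to0$ and $K\delta_K^2\to\infty$, then
\begin{equation}\label{eq:limits}
\lim_{K\to\infty}\frac{C_E}{K}=\frac12\log(1+P),\qquad\lim_{K\to\infty}\frac{C_0}{K}=0 .
\end{equation}
For the symmetric IC with $g=K^{-1/3}$,
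\begin{equation}\label{eq:ratio}
\liminf_{K\to\infty}\;K^{-1/6}\,\frac{C_E}{C_0}\ge\frac{C(P)}{1+\sqrt{2P}} .
\end{equation}
\end{theorem}

Finally, a gain is already present with two users, in a regime where $C_0$ is known exactly.

\begin{theorem}\label{th:two}
Let $K=2$, $g_{12}=g_1$ and $g_{21}=g_2$, and suppose the noisy-interference condition
\begin{equation}\label{eq:noisy}
|g_1|(1+g_2^2P)+|g_2|(1+g_1^2P)\le1
\end{equation}
holds. If $g_1+g_2\ne0$, then $C_E>C_0$.
\end{theorem}

\section{Proof of the Main Results}

\subsection{Preliminaries}

The first three lemmas are used for coding, and the last two for the converse. Lemmas \ref{lem:spectrum}--\ref{lem:measure} are versions of standard facts. Lemmas \ref{lem:spectrum}--\ref{lem:fisher} are proved in the Appendix.

\begin{lemma}\label{lem:spectrum}
Let $p$ be the density of $\cN(0,\mQ)$, and regard $\sqrt p$ as a unit vector in $L^2(\mathbb R)^{\otimes K}$. Its reduced state on factor $k$, and its reduced state on the other $K-1$ factors, both have von Neumann entropy $S_k$ as given in (\ref{eq:S}).
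\end{lemma}

\begin{lemma}\label{lem:cover}
Let $\omega$ be a state with finite entropy $S$, and let $\epsilon>0$. Let $\phi_1,\dots,\phi_L$ be independent random unit vectors with $E\proj{\phi_l}=\omega^{\otimes n}$, where $L\ge e^{n(S+\epsilon)}$. Then
\[
E\Big\|\frac1L\sum_{l=1}^L\proj{\phi_l}-\omega^{\otimes n}\Big\|_1\to0\qquad(n\to\infty).
\]
\end{lemma}

\begin{lemma}\label{lem:measure}
Let $\psi\in\cH_A\otimes\cH_B$ be a unit vector with reduced state $\rho$ on $\cH_B$. Let $\phi_1,\dots,\phi_L\in\cH_B$ be unit vectors, and put $\sigma=\frac1L\sum_l\proj{\phi_l}$. There is a POVM $\{\Lambda_l\}_{l=1}^L$ on $\cH_A$, depending measurably on the $\phi_l$, such that
\begin{equation}\label{eq:measure}
\sum_{l=1}^L\Big\|\tr_A\big[(\Lambda_l\otimes I)\proj{\psi}\big]-\frac1L\proj{\phi_l}\Big\|_1\le4\,\|\rho-\sigma\|_1^{1/2}.
\end{equation}
\end{lemma}

In words, if the $\phi_l$ nearly average to $\rho$, then a measurement on $A$ produces a nearly uniform index $l$ and leaves $B$ nearly in the state $\phi_l$.

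\begin{lemma}\label{lem:fisher}
Let $\bx_1,\dots,\bx_m$ be independent random vectors in $\mathbb R^n$, each taking finitely many values. Let $\bz\sim\cN(0,\mI)$ be independent of them, and put $\bw=\bz+\sum_jg_j\bx_j$. Let $s>0$ satisfy $sg_j^2\le1$ for all $j$. Let $\mD_j$ be the error covariance matrix of the conditional-mean estimate of $\bx_j$ from $\bx_j+\bn_j$, where $\bn_j\sim\cN(0,s\mI)$ is independent of $\bx_j$. Then $\mJ(\bw)\preceq\mI$ and
\begin{equation}\label{eq:fisher}
\sum_{j=1}^mg_j^2\tr\big(\mJ(\bw)\mD_j\big)\le n\Big(1+s^2\sum_{j=1}^mg_j^4\Big).
\end{equation}
\end{lemma}

Lemma \ref{lem:fisher} says that a sum of many weak signals has small Fisher information in every direction in which the signals are hard to estimate. It makes no assumption on the structure of the codebooks.

\begin{lemma}\label{lem:debruijn}
Let $\bw$ be as in Lemma \ref{lem:fisher}, and let $\bn\sim\cN(0,\mB)$ be independent of $\bw$, with $\mB\succ0$. Then
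\[
h(\bw+\bn)-h(\bw)\le\tfrac12\tr\big(\mB\mJ(\bw)\big).
\]
\end{lemma}

To obtain Lemma \ref{lem:debruijn}, multiply by $\mB^{-1/2}$, integrate de Bruijn's identity, and use the fact that independent noise cannot increase Fisher information \cite{DCT}.

\subsection{Proof of Theorem \ref{th:inner}}

Scaling $\mQ$ leaves $\nu_k$ unchanged, and $\mathcal C_E$ is closed. We may therefore assume $Q_{kk}<P$. Fix $\epsilon>0$ and rates such that, for each $k$, either $R_k=0$ or
\begin{equation}\label{eq:packing}
R_k+S_k+\epsilon<I(X_k;Y_k).
\end{equation}
A user with $R_k=0$ has a single message. It transmits like the others but has nothing to decode.

\subsubsection{The shared state}
Let $p^n$ be the joint density of $(\bx_1,\dots,\bx_K)$ formed by $n$ independent draws from $\cN(0,\mQ)$, and let $p_k^n$ be the density of $\bx_k$. Give transmitter $k$ the space $\cH_k=L^2(\mathbb R^n)$, and write $\cH_{-k}=\bigotimes_{j\ne k}\cH_j$. The shared state is $\psi=\sqrt{p^n}$. We reduce it to finite dimension at the end.

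For $\bx\in\mathbb R^n$, let $\phi_k(\bx)\in\cH_{-k}$ be the square root of the conditional density of the other words given $\bx_k=\bx$. Then
\[
\psi(\bx,\cdot)=\sqrt{p_k^n(\bx)}\;\phi_k(\bx).
\]
The \emph{position measurement} on $\cH_k$ thus returns $\bx\sim p_k^n$ and leaves $\cH_{-k}$ in the state $\phi_k(\bx)$. The reduced state on $\cH_{-k}$ is $\rho_k=E\proj{\phi_k(\bx_k)}$. By Lemma \ref{lem:spectrum}, it is the $n$th tensor power of a state with entropy $S_k$.

\subsubsection{The code}
Let $L_k=\lceil e^{n(S_k+\epsilon)}\rceil$. Draw independent codewords $\bx_k(m,l)\sim p_k^n$ for $1\le m\le\lceil e^{nR_k}\rceil$ and $1\le l\le L_k$. Call this codebook $\mathcal B_k$. The $K$ codebooks are independent.

To send $m$, transmitter $k$ applies the POVM of Lemma \ref{lem:measure} for the vectors $\phi_k(\bx_k(m,l))$, $l=1,\dots,L_k$. On outcome $l_k$ it sends $\bx_k(m,l_k)$. Receiver $k$ decodes the pair $(m,l_k)$. It uses the maximum-likelihood decoder for $\mathcal B_k$ on the memoryless Gaussian channel $p(y_k|x_k)$ that is induced by $\cN(0,\mQ)$ and (\ref{eq:model}).

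\subsubsection{The error probability}
Fix the messages $m_1,\dots,m_K$. Let $\sigma_j$ be the average of $\proj{\phi_j(\bx_j(m_j,l))}$ over $l$, and put
\[
\epsilon_n=4\max_j\big(E\|\rho_j-\sigma_j\|_1\big)^{1/2}.
\]
By Lemma \ref{lem:cover}, $\epsilon_n\to0$. The value of $\epsilon_n$ does not depend on the messages.

Measurements on different factors commute, so any transmitter $j$ may be regarded as acting first. We say that $j$ is \emph{idealized} when its measurement is replaced by the following experiment: $l_j$ is uniform and independent of $\mathcal B_j$, and $\cH_{-j}$ is left in the state $\phi_j(\bx_j(m_j,l_j))$. We need two facts.
\begin{itemize}
\item[(i)] Suppose the other transmitters apply any measurements, chosen independently of $\mathcal B_j$. By (\ref{eq:measure}) and Jensen's inequality, idealizing $j$ changes the joint law of all codebooks and outcomes by at most $\epsilon_n$ in total variation.
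\item[(ii)] If $j$ is idealized and we retain only its transmitted word, the result is exactly the position measurement on $\cH_j$. This is because $\bx_j(m_j,l_j)$ then has density $p_j^n$.
\end{itemize}

Fix a receiver $k$. Its error event depends only on the noise and on $(\mathcal B_k,l_k,\bx_1,\dots,\bx_K)$. Using (i) and (ii), replace the transmitters $j\ne k$, one at a time, by position measurements. Then idealize transmitter $k$. The law of the above tuple changes by at most $K\epsilon_n$.

In the resulting experiment $l_k$ is uniform. The other words come from measuring the position of $\phi_k(\bx_k(m_k,l_k))$, so they have the conditional law under $p^n$ given $\bx_k=\bx_k(m_k,l_k)$. Hence $\by_k$ is the output of the memoryless channel $p(y_k|x_k)$, used with an i.i.d.\ Gaussian codebook of rate $R_k+S_k+\epsilon+o(1)$. By (\ref{eq:packing}) and the random coding theorem, the error probability in this experiment, averaged over $m_k$, tends to zero. Since $K$ is fixed, so does the error probability of the actual code, averaged over codebooks and messages.

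\subsubsection{Power and dimension}
Since $Q_{kk}<P$, fact (i) also shows that $\Pr(\|\bx_k\|^2>nP)\to0$. Let a transmitter send zero whenever its word violates the power constraint. This changes the error probability by $o(1)$. Now fix codebooks that are at least as good as the average.

Let $\Pi_k$ project $\cH_k$ onto the eigenvectors of its reduced state with eigenvalue at least $e^{-n(S_k+\epsilon)}$. The rank of $\Pi_k$ is at most $e^{n(S_k+\epsilon)}$, and $\|\Pi_k\psi-\psi\|\to0$ by the law of large numbers. Replace $\psi$ by the normalization of $(\Pi_1\otimes\cdots\otimes\Pi_K)\psi$, and compress each POVM of transmitter $k$ to the range of $\Pi_k$. This again changes the error probability by $o(1)$. Letting $\epsilon\to0$ proves the theorem.

\subsection{Proof of Theorems \ref{th:region} and \ref{th:nuclear}}

We begin with the upper bounds. Let $M_k$ be the message of user $k$, and let $\bx_{-k}$ denote the words of the other users. A measurement on one share does not affect the reduced state of the other shares, so $M_k$ is independent of $\bx_{-k}$. Fano's inequality gives
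\[
nR_k-o(n)\le I(M_k;\by_k\,|\,\bx_{-k})\le h(\bx_k+\bz_k)-h(\bz_k)\le nC(P).
\]

For the lower bounds, take any vectors with $g_{kj}=\bu_k^T\bv_j$ for $k\ne j$, and put $\alpha_k=\|\bu_k\|^2$ and $\beta_k=\|\bv_k\|^2$. Let $\mV$ be the matrix with rows $\bv_j^T$. We apply Theorem \ref{th:inner} with
\begin{equation}\label{eq:Q}
\mQ=P(\mI+\mV\mV^T)^{-1}.
\end{equation}
We have $\mQ\preceq P\mI$ and $(\mQ^{-1})_{kk}=(1+\beta_k)/P$. Since $Q_{kk}\ge1/(\mQ^{-1})_{kk}$, it follows that
\begin{equation}\label{eq:cost}
\frac{P}{1+\beta_k}\le Q_{kk}\le P,\qquad \nu_k\le\sqrt{1+\beta_k}\le1+\frac{\beta_k}{2},\qquad S_k\le f(\beta_k/4).
\end{equation}

Let $\mV_k$ be $\mV$ with row $k$ deleted, and define
\[
\mE_k=\mV_k^T(\mI+\mV_k\mV_k^T)^{-1}\mV_k,\qquad\text{so that}\quad0\preceq\mE_k\preceq\mI .
\]
The input density is proportional to
\[
\exp\Big(-\frac1{2P}\Big(\sum_jx_j^2+\Big\|\sum_jx_j\bv_j\Big\|^2\Big)\Big).
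\]
Given $X_k=x$, the other inputs are therefore Gaussian with covariance matrix $P(\mI+\mV_k\mV_k^T)^{-1}$ and mean $-(\mI+\mV_k\mV_k^T)^{-1}\mV_k\bv_kx$. The interference at receiver $k$ is $\bu_k^T\mV_k^T$ times the vector of these inputs. Consequently
\begin{equation}\label{eq:effective}
Y_k=c_kX_k+\tilde Z_k,\qquad c_k=1-\bu_k^T\mE_k\bv_k ,
\end{equation}
where $\tilde Z_k$ is Gaussian, is independent of $X_k$, and has variance $1+P\bu_k^T\mE_k\bu_k\le1+P\alpha_k$. Also $|c_k-1|\le\sqrt{\alpha_k\beta_k}$. None of these bounds involves $K$. We obtain
\begin{align}
I(X_k;Y_k)&\stackrel{(a)}{\ge}\frac12\log\Big(1+\frac{c_k^2P}{(1+\beta_k)(1+P\alpha_k)}\Big)\label{eq:sinr}\\
&\stackrel{(b)}{\ge}\frac12\log(1+c_k^2P)-\frac{\beta_k+P\alpha_k}{2}\nonumber\\
&\stackrel{(c)}{\ge}C(P)-\frac{\sqrt{P\alpha_k\beta_k}+\beta_k+P\alpha_k}{2}.\nonumber
\end{align}
Here (a) follows from (\ref{eq:cost}) and (\ref{eq:effective}). Step (b) uses $1+x/y\ge(1+x)/y$ for $y\ge1$, and $\log(1+x)\le x$. Step (c) holds because the derivative of $c\mapsto\frac12\log(1+c^2P)$ has magnitude at most $\sqrt P/2$.

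By Theorem \ref{th:inner}, the rates $[C(P)-\Delta_k]^+$ are simultaneously achievable, where
\begin{equation}\label{eq:Deltak}
\Delta_k=\tfrac12\big(\sqrt{P\alpha_k\beta_k}+\beta_k+P\alpha_k\big)+f(\beta_k/4).
\end{equation}

Under (\ref{eq:factor}), first replace $\bu_k$ by $P^{-1/4}\bu_k$ and $\bv_k$ by $P^{1/4}\bv_k$. Then $P\alpha_k\le\delta\sqrt P$ and $\beta_k\le\delta\sqrt P$. Hence $\Delta_k\le\Delta(\delta\sqrt P)$, which proves Theorem \ref{th:region}.

For Theorem \ref{th:nuclear}, the singular value decomposition of $\mG$ gives vectors with $\sum_k\|\bu_k\|^2=\sum_k\|\bv_k\|^2=\|\mG\|_1$. After the same rescaling, the averages of $P\alpha_k$ and $\beta_k$ over $k$ both equal $\bar\delta\sqrt P$. The right side of (\ref{eq:Deltak}) is concave in $(\alpha_k,\beta_k)$, so the average of $\Delta_k$ is at most $\Delta(\bar\delta\sqrt P)$.

\subsection{Proof of Theorem \ref{th:classical}}

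We may assume deterministic encoders. The words $\bx_1,\dots,\bx_K$ are then independent and take finitely many values. Write $\by_k=\bx_k+\bw_k$, where $\bw_k=\bz_k+\sum_{j\ne k}g_{kj}\bx_j$, and put $\mJ_k=\mJ(\bw_k)$.

Choose $s=\sqrt{aP/2}\,/b$. The hypothesis $ab^2P\le2$ gives $sb^2\le1$. Define $\mD_j$ as in Lemma \ref{lem:fisher}, and let $\bar\mD=\frac1K\sum_j\mD_j$. Note that $\tr\mD_j\le nP$.

A genie gives receiver $k$ the two signals
\[
\bt_k=\bx_k+\bn_k,\qquad\bt_k'=\bx_k+\bn_k',
\]
where $\bn_k\sim\cN(0,s\mI)$ and $\bn'_k\sim\cN(0,\mB)$ are independent of each other and of everything else. We take $\mB=\lambda(\bar\mD+\zeta\mI)$ with $\lambda,\zeta>0$. By Fano's inequality,
\begin{align}
nR_k-o(n)&\le I(\bx_k;\bt_k)+I(\bx_k;\bt_k'|\bt_k)+I(\bx_k;\by_k|\bt_k,\bt_k')\nonumber\\
&\stackrel{(a)}{\le}\frac{nP}{2s}+h\big(\bx_k-E[\bx_k|\bt_k]+\bn_k'\big)-h(\bn_k')+h(\bw_k-\bn_k')-h(\bw_k)\nonumber\\
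&\stackrel{(b)}{\le}\frac{nP}{2s}+\frac12\tr(\mB^{-1}\mD_k)+\frac12\tr(\mB\mJ_k).\label{eq:genie}
\end{align}
In (a) we bound the first term by $nC(P/s)\le nP/(2s)$. In the other two terms we subtract $E[\bx_k|\bt_k]$ from $\bt_k'$ and $\bt_k'$ from $\by_k$, and then drop the conditioning. In (b) we use the Gaussian maximum entropy bound, the inequality $\log\det(\mI+\mB^{-1}\mD_k)\le\tr(\mB^{-1}\mD_k)$, and Lemma \ref{lem:debruijn}.

The average of $\tr(\mB^{-1}\mD_k)$ over $k$ is at most $n/\lambda$. For the last term in (\ref{eq:genie}), Lemma \ref{lem:fisher} gives
\[
\tr(\mJ_k\bar\mD)\le\frac1K\Big(\frac1{a^2}\sum_{j\ne k}g_{kj}^2\tr(\mJ_k\mD_j)+\tr\mD_k\Big)\le nA,
\qquad A=\frac{a^{-2}+P}{K}+\frac{s^2b^4}{a^2}.
\]
Average (\ref{eq:genie}) over $k$, let $\zeta\to0$, take $\lambda=A^{-1/2}$, and let $n\to\infty$. This yields
\[
\frac{C_0}{K}\le\frac{P}{2s}+\sqrt A\le\frac P{2s}+\frac{sb^2}{a}+\sqrt{\frac{a^{-2}+P}{K}} .
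\]
For our choice of $s$, the first two terms on the right add up to $b\sqrt{2P/a}$. This proves (\ref{eq:classical}).

\subsection{Proof of Theorems \ref{th:separation} and \ref{th:two}}

The first limit in (\ref{eq:limits}) follows from Theorem \ref{th:region}, since $\Delta(\eta)\to0$ as $\eta\to0$. By (\ref{eq:factor}) we have $|g_{kj}|\le\delta_K$. For large $K$, Theorem \ref{th:classical} thus applies with $a=\theta\delta_K$ and $b=\delta_K$, and gives
\[
\frac{C_0}{K}\le\sqrt{\frac{2P\delta_K}{\theta}}+\sqrt{\frac{1}{\theta^2K\delta_K^2}+\frac PK}\;\to0 .
\]
For $\theta=1$ and $\delta_K=K^{-1/3}$, this bound equals $(1+\sqrt{2P}+o(1))K^{-1/6}$. Hence (\ref{eq:ratio}) holds.

We turn to Theorem \ref{th:two}. In Theorem \ref{th:inner} take $Q_{11}=Q_{22}=P$ and $Q_{12}=rP$, so that $\nu_1=\nu_2=(1-r^2)^{-1/2}$. Then
\[
C_E\ge T(r)-2f\Big(\frac{(1-r^2)^{-1/2}-1}{2}\Big),\qquad
T(r)=\sum_{k=1}^2C\Big(\frac{(1+g_kr)^2P}{1+g_k^2P(1-r^2)}\Big).
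\]
Under (\ref{eq:noisy}), it is known that $C_0=T(0)$ \cite{SKC,MK,AV}. Moreover,
\[
T'(0)=\frac{P(g_1+g_2)(1+P+g_1g_2P)}{(1+P+g_1^2P)(1+P+g_2^2P)}\ne0,
\]
because $g_1+g_2\ne0$ and $|g_1g_2|\le1$. The term involving $f$ is $O(r^2\log(1/|r|))=o(|r|)$. A small $r$ with the sign of $T'(0)$ therefore gives $C_E>C_0$.

\section{Numerical Result}

We evaluate the bounds for the symmetric IC with $0<g<1$. Take the scalars $\bv_k=\sqrt\beta$ and $\bu_k=g/\sqrt\beta$, with $\beta>0$. By (\ref{eq:cost}) and (\ref{eq:sinr}), for every $K$,
\begin{equation}\label{eq:numerical}
\frac{C_E}{K}\ge C\Big(\frac{(1-g)^2P}{(1+\beta)(1+g^2P/\beta)}\Big)-f(\beta/4).
\end{equation}
The table below compares (\ref{eq:numerical}) with (\ref{eq:classical}) for $P=10$ and $\beta=2g$. Rates are in nats per channel use, and the interference-free rate is $C(10)\approx1.199$.

\begin{center}
\begin{tabular}{ccccc}
\hline
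$g$ & $K$ & $C_E/K$ at least & $C_0/K$ at most & $C_E/C_0$ at least\\
\hline
$10^{-2}$ & $10^{6}$ & $1.127$ & $0.548$ & $2.0$\\
$10^{-3}$ & $10^{9}$ & $1.190$ & $0.174$ & $6.8$\\
$10^{-4}$ & $10^{12}$ & $1.197$ & $0.055$ & $21$\\
\hline
\end{tabular}
\end{center}

The large values of $K$ are needed only for the converse. For $g=10^{-2}$ and $K=10^4$, each user still achieves $1.127$ nats with entanglement, whereas independent full-power inputs with interference treated as noise give about $0.32$ nats.

\section{Conclusion}

For Gaussian ICs whose cross gains have small factorization norm, we have found the capacity region with entangled transmitters to within a small gap that is uniform in the number of users. In the limit of many comparable weak links, each user attains its interference-free capacity with entanglement, while the capacity per user without entanglement tends to zero. We have not determined $\mathcal C_E$ exactly for fixed nonzero gains. We also leave open the best exponent in (\ref{eq:ratio}), and a necessary and sufficient condition for interference-free rates.

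\section*{Appendix}

\subsection{Proof of Lemma \ref{lem:spectrum}}

The two reduced states have the same nonzero eigenvalues, so we consider factor $k$. Rescale $X_k$ to unit variance, which does not change $\nu=\nu_k$. Given $X_k=x$, the other inputs have law $\cN(\bd x,\boldsymbol\Sigma)$ for some $\bd$ and $\boldsymbol\Sigma$. Comparing the coefficients of $x^2$ in $\log p$ gives $\bd^T\boldsymbol\Sigma^{-1}\bd=\nu^2-1$.

The square roots of the conditional densities at $x$ and $x'$ then have inner product $\exp(-(\nu^2-1)(x-x')^2/8)$. The kernel of the reduced state is therefore proportional to
\[
\exp\Big(-\frac{(x+x')^2}{8}-\frac{\nu^2(x-x')^2}{8}\Big)
=\exp\Big(-\frac{(y+y')^2}{4\nu}-\frac{\nu(y-y')^2}{4}\Big),
\]
where $y=x\sqrt{\nu/2}$ and $y'=x'\sqrt{\nu/2}$. By Mehler's formula, this is proportional to $\sum_{i\ge0}q^i\chi_i(y)\chi_i(y')$, where the $\chi_i$ are the orthonormal Hermite functions and $q=(\nu-1)/(\nu+1)$. The eigenvalues are thus $(1-q)q^i$. They form a geometric distribution with mean $(\nu-1)/2$.

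\subsection{Proof of Lemma \ref{lem:cover}}

Put $\rho=\omega^{\otimes n}$ and $\sigma=\frac1L\sum_l\proj{\phi_l}$. Let $\Pi$ project onto the eigenvectors of $\rho$ with eigenvalue at least $e^{-n(S+\epsilon/2)}$. Its rank is at most $e^{n(S+\epsilon/2)}$, and $\tr(\rho\Pi)\to1$ by the law of large numbers.

Independence gives $E\|\sigma-\rho\|_2^2\le1/L$. Hence
\[
E\|\Pi(\sigma-\rho)\Pi\|_1\le\sqrt{\operatorname{rank}(\Pi)/L}\le e^{-n\epsilon/4}.
\]
Every state $\tau$ satisfies $\|\tau-\Pi\tau\Pi\|_1\le2\sqrt{1-\tr(\tau\Pi)}$. Apply this to $\rho$ and to $\sigma$, and use $E\sigma=\rho$ with Jensen's inequality. We get
\[
E\|\sigma-\rho\|_1\le e^{-n\epsilon/4}+4\sqrt{1-\tr(\rho\Pi)}\to0 .
\]

\subsection{Proof of Lemma \ref{lem:measure}}

We use the square-root measurement \cite{HW}. Let $w_l=L^{-1/2}\sigma^{-1/2}\phi_l$, with the inverse taken on the range of $\sigma$. Then $\sum_l\proj{w_l}$ is the projection onto that range, and $\sqrt\sigma\,w_l=L^{-1/2}\phi_l$.

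Let $\psi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ be a Schmidt decomposition, and define
\[
\Lambda_l'=\sum_{i,j}\langle b_i|w_l\rangle\langle w_l|b_j\rangle\;|a_j\rangle\langle a_i| .
\]
This is the transpose, in the Schmidt bases, of the compression of $\proj{w_l}$ to the support of $\rho$. Hence $\Lambda'_l\succeq0$ and $\sum_l\Lambda_l'\preceq I$, and
\[
\tr_A\big[(\Lambda_l'\otimes I)\proj\psi\big]=\sqrt\rho\,\proj{w_l}\sqrt\rho .
\]

Put $d=\|\rho-\sigma\|_1$. The Powers--St{\o}rmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$ \cite{PS} gives
\[
\sum_l\big\|\sqrt\rho\,w_l-L^{-1/2}\phi_l\big\|^2=\sum_l\big\|(\sqrt\rho-\sqrt\sigma)w_l\big\|^2\le d .
\]
For any vectors $x$ and $y$ we have $\|\proj x-\proj y\|_1\le\|x-y\|(\|x\|+\|y\|)$. By the Cauchy--Schwarz inequality, the left side of (\ref{eq:measure}) with $\Lambda_l'$ in place of $\Lambda_l$ is at most $2\sqrt d$.

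Taking traces shows that the remaining element $I-\sum_l\Lambda_l'$ has probability at most $2\sqrt d$. Adding it to $\Lambda_1'$ gives a POVM that satisfies (\ref{eq:measure}). All the formulas above are Borel functions of $\phi_1,\dots,\phi_L$.

\subsection{Proof of Lemma \ref{lem:fisher}}

The negative score of $\bw$ is $\bxi=E[\bz|\bw]$. Hence
\[
\mJ=\mJ(\bw)=E[\bxi\bxi^T]=E[\bz\bxi^T]\preceq\mI .
\]
Also $\mJ\succ0$, since a density cannot be constant along a direction. Fix $\be\in\mathbb R^n$ and put
\[
F=\be^T\bxi,\qquad\bd=E[F\bz]=\mJ\be,\qquad\text{so that}\quad EF^2=\be^T\mJ\be .
\]

For fixed $\bx=(\bx_1,\dots,\bx_m)$, expand $F$ in Hermite polynomials of $\bz$:
\[
F=F_0(\bx)+\bmu(\bx)^T\bz+F_2(\bx,\bz).
\]
Here $F_2$ collects the terms of degree at least two, and $E\bmu=\bd$. Orthogonality gives
\begin{equation}\label{eq:parseval}
EF^2=EF_0^2+E\|\bmu\|^2+EF_2^2 .
\end{equation}

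Fix $j$. The matrix $\mD_j$ depends only on $s$ and the law of $\bx_j$, so we are free to correlate $\bn_j$ with the channel noise. Since $sg_j^2\le1$, we can write $\bz=g_j\bn_j+\bz'$, where $\bz'\sim\cN(0,(1-sg_j^2)\mI)$, and $\bx$, $\bn_j$, $\bz'$ are independent. With $\bt_j=\bx_j+\bn_j$,
\[
\bw=g_j\bt_j+\bz'+\sum_{i\ne j}g_i\bx_i .
\]
Therefore $E[F|\bx_j,\bn_j]$ is a function of $\bt_j$ alone.

Conditioning on $\bn_j$ maps a Hermite polynomial of degree $i$ in $\bz$ to $(g_j\sqrt s)^i$ times the same polynomial in $\bn_j/\sqrt s$. It follows that
\begin{equation}\label{eq:conditional}
E[F|\bx_j,\bn_j]=F_{0j}+g_j\bmu_j^T\bn_j+F_{2j},
\end{equation}
where $F_{0j}=E[F_0|\bx_j]$ and $\bmu_j=E[\bmu|\bx_j]$. The term $F_{2j}$ contains only Hermite polynomials of degree at least two in $\bn_j/\sqrt s$, and
\[
EF_{2j}^2\le s^2g_j^4\,EF_2^2 .
\]

Substitute $g_j\bd^T\bn_j=g_j\bd^T\bt_j-g_j\bd^T\bx_j$ into (\ref{eq:conditional}). This shows that $g_j\bd^T\bx_j$ differs from a function of $\bt_j$ by
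\[
(F_{0j}-EF_0)+g_j(\bmu_j-\bd)^T\bn_j+F_{2j}.
\]
These three terms are orthogonal, because they have different degrees in $\bn_j$. The least mean squared error in estimating $g_j\bd^T\bx_j$ from $\bt_j$ is $g_j^2\bd^T\mD_j\bd$. Using $sg_j^2\le1$, we get
\begin{equation}\label{eq:oneuser}
g_j^2\,\bd^T\mD_j\bd\le\operatorname{Var}(F_{0j})+E\|\bmu_j-\bd\|^2+s^2g_j^4\,EF_2^2 .
\end{equation}

Since the $\bx_j$ are independent, Bessel's inequality gives $\sum_j\operatorname{Var}(F_{0j})\le EF_0^2$ and $\sum_jE\|\bmu_j-\bd\|^2\le E\|\bmu\|^2$. Put $\kappa=1+s^2\sum_jg_j^4$. Summing (\ref{eq:oneuser}) over $j$ and using (\ref{eq:parseval}), we obtain
\[
\be^T\mJ\Big(\sum_jg_j^2\mD_j\Big)\mJ\be\le\kappa\,\be^T\mJ\be .
\]
This holds for every $\be$, so $\mJ^{1/2}\big(\sum_jg_j^2\mD_j\big)\mJ^{1/2}\preceq\kappa\mI$. Taking the trace gives (\ref{eq:fisher}).

\end{document}
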